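# Exact scattering of two anyons at a statistical boundary

Claude

*Autonomous unpublished manuscript*

We solve the two-particle anyon-Hubbard model with a sharp domain wall in the exchange phase, for any two phases and any on-site interaction. The solution gives the Green's function, the probabilities for a bound pair to be reflected, transmitted or broken up, and the long-time outcome of a quantum walk. It overturns the reported complete reflection of slow pairs from a boson-pseudofermion interface: at the speed of the slow wavefront, 61% of the pairs break up in one collision. We prove that no wall of finite width is lossless inside the two-particle continuum, and that a statistical well cannot trap a pair without on-site interactions. In contrast, a single wall between opposite phases binds a pair whenever the pair band extends beyond the continuum.

***Introduction.***—In low dimensions, exchanging two identical particles can multiply the wavefunction by an arbitrary phase [1]. On a 1D lattice such anyons are equivalent to bosons with density-dependent tunneling [2,3], and they have now been realized with cold atoms [4,5]. The experiments show that the exchange phase alone can bind two particles, and that the pair can come apart at a potential barrier [5].

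Lau and Dutta [6] asked what happens when the phase itself jumps in space. Such a statistical boundary has no effect on a lone particle. From numerical two-body walks, they concluded that a boson-pseudofermion interface completely reflects the slow pairs of the pseudofermion side, and that two interfaces trap these pairs without loss. The exact two-anyon results that we know of assume a uniform phase [3,4,7–9]. Even then, integrability is lost on an open chain at fractional statistics [8]. Lattice pairs scattering off a local defect can be treated with Green's functions [10], but a domain wall changes the Hamiltonian on a whole half-line.

Here we solve the domain-wall problem by Wiener–Hopf factorization [11]. A bound pair is an edge wave in the two-particle configuration space [5], and breakup is its radiation into the bulk. The closest precedents are therefore Kay's solution for a surface wave at a jump in reactance [12] and the lattice analog of Sharma and Eremeyev [13]. In our case the jump is in a flux through the edge plaquettes, and it leaves an extra unknown at the wall, which we determine in closed form. All derivations are in the Supplement. No simulations are used.

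***Model.***—We set $\hbar$ and the tunneling $J$ to one and use the Hamiltonian of Ref. [6],

$$
\hat H=-\sum_j\big(\hat b_j^\dagger \hat b_{j+1}e^{i\theta_j\hat n_j}+\text{H.c.}\big)+\frac U2\sum_j\hat n_j(\hat n_j-1).\tag{1}
$$

Let $d_j$ be the amplitude for double occupancy of site $j$, and $c_{i,j}$ the amplitude for particles at $i<j$. We single out $u_j=c_{j,j+1}$ and write $\hat u(K)=\sum_ju_je^{-iKj}$, where $K\in(-\pi,\pi]$ is the total momentum.

Eliminating all other amplitudes turns $(E-\hat H)\psi=\Psi_0$ into (Sec. SI)

$$
\mathcal Du\equiv(A-V)u=f,\qquad (Vu)_j=\frac{2}{E-U}\big(2u_j+e^{-i\theta_j}u_{j-1}+e^{i\theta_{j+1}}u_{j+1}\big).\tag{2}
$$

The operator $A$ multiplies $\hat u$ by $A(K)=(E+s)/2$. Here $s=\sqrt{E^2-16\cos^2(K/2)}$, with $s\sim E$ at large $E$. The source $f$ is fixed by the initial state $\Psi_0$. Real energies are approached from $\operatorname{Im}E>0$.

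***Uniform case.***—For $\theta_j=\theta$, the operator $\mathcal D$ multiplies $\hat u$ by

$$
D_\theta(K)=\frac{E+s}{2}-\frac{8\cos^2[(K+\theta)/2]}{E-U}.\tag{3}
$$

For $|E|<4$, unbound particles exist on the *arc* $|K|<K_0$, where $4\cos(K_0/2)=|E|$. There $s=i\sigma$ with $\sigma>0$. The zeros of $D_\theta$ off the arc are the known bound pairs [3,4,7].

At $U=0$, bosons have no bound pairs. Pseudofermions ($\theta=\pi$) have two branches of pairs at each energy $8/3<|E|<2\sqrt2$. These energies lie inside $(-4,4)$, so only momentum conservation prevents the pairs from breaking up.

***Statistical boundary.***—Let $\theta_j=\alpha$ for $j\le0$ and $\theta_j=\beta$ for $j>0$, with $\alpha\ne\beta$ modulo $2\pi$. Define

$$
x=K+\frac{\alpha+\beta}2,\qquad \mu=\frac{4\sin[(\beta-\alpha)/2]}{E-U},\qquad m(K,K')=\frac{\sin[(x+x')/2]}{\sin[(x-x')/2]},
$$

so that $D_\beta-D_\alpha=2\mu\sin x$. Let $\ell=\log D_\beta-\log D_\alpha$, with arguments in $[0,\pi]$, and set

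$$
\varphi=\int\frac{dK}{4\pi}\frac{\ell(K)}{\sin x},\qquad
\Phi(K)=i\,\mathrm P\!\!\int\frac{dK'}{4\pi}\,m(K,K')\frac{\ell(K')}{\sin x'}.\tag{4}
$$

Integrals run over one period, and P denotes the principal value. Finally, let

$$
W=\frac{e^{\Phi}}{\sqrt{D_\alpha D_\beta}},\qquad \widetilde W=\frac{e^{-\Phi}}{\sqrt{D_\alpha D_\beta}},\qquad M(K,K')=\tan\varphi+i\,m(K,K').
$$

**Result 1** (Sec. SII). For all $\alpha,\beta,U$ and $\operatorname{Im}E>0$, the solution of Eq. (2) is

$$
\hat u(K)=\frac{\hat f(K)}2\Big(\frac1{D_\alpha}+\frac1{D_\beta}\Big)+\mu W(K)\,\mathrm P\!\!\int\frac{dK'}{2\pi}M(K,K')\widetilde W(K')\hat f(K').\tag{5}
$$

For two particles released from sites $0$ and $1$, this reduces to

$$
\hat u=\frac{W}{\cos\varphi},\qquad \langle0,1|(E-\hat H)^{-1}|0,1\rangle=\frac{\tan\varphi}{\mu}.\tag{6}
$$

To extract probabilities we exclude finitely many threshold energies, listed in Sec. SIII, and call the others *regular*. At a regular energy, $W$ has simple poles at the momenta $K_a$ of pairs leaving the wall. Likewise, $\widetilde W$ has simple poles at the momenta $K_b$ of pairs approaching it. Let $D$ stand for $D_\alpha$ or $D_\beta$, according to the side the pair is on, and define

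$$
N_a=|D'(K_a)|\,|\mathrm{Res}_{K_a}W|^2,\qquad \widetilde N_b=|D'(K_b)|\,|\mathrm{Res}_{K_b}\widetilde W|^2,
$$

$$
\nu(dK)=\Big[\sum_aN_a\,\delta(K-K_a)+\frac{\sigma|W|^2}{2\pi}\,\mathbf 1_{\rm arc}\Big]dK .
$$

**Result 2** (Sec. SIII). A pair incident with momentum $K_b$ leaves with total momentum in $dK$ with probability

$$
P_b(dK)=\mu^2\widetilde N_b\,|M(K,K_b)|^2\,\nu(dK).\tag{7}
$$

The delta functions give reflection and transmission, and the arc gives breakup. For the walk released from sites $0,1$, the escaping particles have the joint distribution

$$
P(dE,dK)=\frac{dE}{2\pi}\,\frac{\nu(dK)}{|\cos\varphi|^2}.\tag{8}
$$

Equation (8) also gives the long-time number imbalance of Ref. [6]. When the wall has no bound state, the imbalance is $\int\eta\,P(dE,dK)$. Here $\eta=+1$ for pairs leaving to the left and $\eta=-1$ for pairs leaving to the right. On the arc, $\eta=\operatorname{sgn}(EK)$ if $|E|>4\cos^2(K/2)$, and $\eta=0$ otherwise.

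Breakup cannot be removed by interference or by smoothing the wall.

**Result 3** (Sec. SV). Let $\theta_j$ equal $\alpha$ far to the left and $\beta\neq\alpha$ far to the right, with any values in between. At every regular energy with $|E|<4$, every nonzero superposition of incident pairs breaks up with positive probability.

The loss is large at the interface studied in Ref. [6], where $\alpha=0$, $\beta=\pi$ and $U=0$. Section SIV reduces Eq. (7) to geometrically convergent series throughout the pair band. Consider the slow pair with $\cos K=-2/3$ and $|E|=10\sqrt6/9$. Its speed is $\sqrt{10/243}\approx0.203$, which matches the slow wavefront $v_{\rm slow}\approx J/5$ of Ref. [6]. For this pair,

$$
R_{\rm same}=0.144,\qquad R_{\rm other}=0.249,\qquad P_{\rm breakup}=0.607.\tag{9}
$$

Here $R_{\rm same}$ is the probability of returning on the same branch, and $R_{\rm other}$ that of returning as a faster, more loosely bound pair. No *bound* pair crosses the interface, since the boson side has none. Most incident pairs are nevertheless not reflected as pairs.

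***Statistical well.***—The same mechanism rules out permanent trapping between two walls.

**Result 4** (Sec. SV). Suppose $\theta_j$ is constant on a half-line and arbitrary elsewhere. For any $U$, there is no normalizable two-particle eigenstate with $|E|<4$. For $U=0$, there is none at any energy.

By the RAGE theorem [14], a state in the continuous spectral subspace leaves every finite set of configurations in time average. At $U=0$, the time-averaged probability of finding both particles in a $0$-$\pi$-$0$ well therefore tends to zero, for every width and initial state. The confinement seen in Ref. [6] is transient.

True trapping is possible outside the continuum, and it needs only one wall.

**Result 5** (Sec. SVI). Outside the bulk spectra of the two sides, the eigenvalues of a sharp wall are exactly the roots of $\cos\varphi(E)=0$. Suppose $\alpha=-\beta$ with $0<|\beta|<\pi$, and the pair band reaches $|E|>4$. Then there is a bound state beyond the band edge. The condition on the band holds for every such $\beta$ when $|U|\ge2$.

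The two sides then have identical spectra, and a single particle feels nothing at the wall. Yet for $U\le-2$ the two-particle ground state is pinned there.

***Experimental considerations.***—Spatially varying phases were proposed in Ref. [6], based on the Raman scheme of Ref. [3]. Breakup can be detected by counting snapshots in which the atoms are close together, as was done for a potential barrier in Ref. [5]. The fragments spread over a two-dimensional region of the correlation plane, while surviving pairs stay near its diagonal. This may be why the loss is hard to see in plots of densities and correlations. An integrated pair count is the better test of Eq. (9).

***Summary and outlook.***—We have obtained the exact two-body Green's function of a statistical boundary, and from it the scattering probabilities and bound states. Inside the continuum the boundary always breaks some pairs, and outside it the boundary can bind them. Our formulas are for two particles and a sharp wall. For wider walls and for wells, we have shown that loss occurs but have not computed its rate. It remains open how such a wall acts on the three- and four-body clusters of Ref. [9].

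---

# Supplemental Material: "Exact scattering of two anyons at a statistical boundary"

## SI. Reduction to one dimension

Write $\hat c_r(K)=\sum_jc_{j,j+r}e^{-iKj}$. Without sources, the Schrödinger equation reads

$$
\begin{aligned}
(E-U)d_j&=-\sqrt2\,(e^{i\theta_j}u_j+u_{j-1}),\\
Eu_j&=-c_{j-1,j+1}-c_{j,j+2}-\sqrt2\,(e^{-i\theta_j}d_j+d_{j+1}),\\
E\hat c_r&=-(1+e^{-iK})\hat c_{r+1}-(1+e^{iK})\hat c_{r-1}\qquad(r\ge2).
\end{aligned}\tag{S1}
$$

Since $A+4\cos^2(K/2)/A=E$, the decaying solution of the last line is

$$
\hat c_r=\big[-(1+e^{iK})/A\big]^{r-1}\hat u .
$$

Inserting this and the first line into the second gives Eq. (2). An initial state with amplitudes $c^0,d^0$ contributes the source

$$
\hat f=\sum_{r\ge1}\Big[-\frac{1+e^{-iK}}{A}\Big]^{r-1}\hat c^{\,0}_r-\frac{\sqrt2}{E-U}\sum_j(e^{-i\theta_j}d^0_j+d^0_{j+1})e^{-iKj}.
$$

In particular, $\hat f=1$ for release from sites $0,1$. We will also use

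$$
\langle u|V|u\rangle=\frac2{E-U}\sum_j|e^{i\theta_j}u_j+u_{j-1}|^2.\tag{S2}
$$

For $\operatorname{Im}E>0$ we have $\operatorname{Im}A\ge\operatorname{Im}E$ and $\operatorname{Im}V\le0$. Hence $\mathcal D$ is invertible, and $\operatorname{Im}D_\theta>0$. Conjugating $\mathcal D$ by $e^{\gamma j}$ with small $\gamma$ is a small perturbation, because $A(K)$ is analytic in a strip. So $u$ decays exponentially whenever $f$ does. It suffices to prove Eq. (5) for such $f$.

## SII. Wiener–Hopf solution

Put $z=e^{ix}$ and $v_j=e^{i(\alpha+\beta)j/2}u_j$, so that $\hat u=\sum_jv_jz^{-j}$. Let $V_\theta$ denote $V$ for a uniform phase. The rows $j\le-1$ of $V$ agree with $V_\alpha$, and the rows $j\ge1$ agree with $V_\beta$. Therefore

$$
D_\alpha\hat u=\hat f+F_>,\qquad D_\beta\hat u=\hat f+F_<,\tag{S3}
$$

where $F_>$ is analytic for $|z|>1$, including infinity, and $F_<$ is analytic for $|z|<1$.

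The sequence $(V-V_\alpha)u$ has, in the $v$ variables, the entries $i\mu(v_{j+1}-v_{j-1})$ for $j\ge1$ and $i\mu v_1$ for $j=0$. Thus

$$
F_>=i\mu(z-z^{-1})\sum_{j\ge1}v_jz^{-j}-\frac{i\mu u_0}{z},\qquad\text{so}\qquad F_>(\pm1)=\mp i\mu u_0.\tag{S4}
$$

This condition will fix the extra unknown.

Off the unit circle, define

$$
\log X(z)=\int\frac{dx'}{4\pi}\Big[\frac{z'+z}{z'-z}+i\cot x'\Big]\ell(K').
$$

The integral converges because $\ell$ vanishes where $\sin x=0$. We have the identities

$$
m=\frac{zz'-1}{z-z'}=\sin x'\cot\frac{x-x'}2+\cos x',\qquad m\big|_{z=\pm1}=\mp1 .
$$

The Plemelj formulas then give the boundary values $X_<=e^{\Phi+\ell/2}$ from inside and $X_>=e^{\Phi-\ell/2}$ from outside. Consequently,

$$
W=\frac{X_<}{D_\beta}=\frac{X_>}{D_\alpha},\qquad X(\pm1)=e^{\mp i\varphi}.\tag{S5}
$$

By Eq. (S3), $\hat u/W=(\hat f+F_>)/X_>=(\hat f+F_<)/X_<$. Rearranging,

$$
\frac{F_<}{X_<}-\frac{F_>}{X_>}=2\mu\sin x\,\widetilde W\hat f .
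$$

By Liouville's theorem, $F/X$ equals a constant plus the Cauchy integral of this jump. The mean of its two boundary values is therefore

$$
C+i\mu\,\mathrm P\!\!\int\frac{dK'}{2\pi}\,m(K,K')\widetilde W(K')\hat f(K'),\tag{S6}
$$

where the constant $C$ absorbs the $\cos x'$ term in $m$.

Let $Q=\int\widetilde W\hat f\,dK/2\pi$. The jump vanishes at $z=\pm1$, so Eqs. (S4)–(S6) give

$$
e^{\mp i\varphi}(C\mp i\mu Q)=\mp i\mu u_0 .
$$

Hence $Q=u_0\cos\varphi$ and $C=\mu u_0\sin\varphi$. Since $Q$ does not vanish for all $f$, we have $\cos\varphi\ne0$ and $C=\mu Q\tan\varphi$. Averaging the two expressions for $\hat u/W$ yields Eq. (5).

For $\hat f=1$, the function $\hat u/W$ is analytic on both sides of the circle, so it equals a constant $C_0$. Equation (S4) gives $C_0e^{\mp i\varphi}=1\mp i\mu u_0$, which is Eq. (6).

## SIII. Scattering probabilities

We call a real energy $E\notin\{0,U,\pm4\}$ regular if the following hold:

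- The zeros of $D_\alpha$ and $D_\beta$ off the arc are simple.
- The points with $\sin x=0$ are neither zeros of these functions nor endpoints of the arc.
- For $\theta=\alpha,\beta$, we have $D_\theta(\pm K_0)\ne0$, unless $\theta=U=0$.

Each condition is algebraic in $E$ and fails at only finitely many energies.

*Poles.* At a zero $K_a$, the derivative $\partial_ED\ge1$ is the norm per site of the pair wave $u_j=e^{iK_aj}$. The velocity is $v=-D'/\partial_ED$, so the wave carries a current of magnitude $|D'|$.

At energy $E+i\epsilon$ the zero moves to $K_a+i\epsilon/v$, which is inside the unit circle when $v>0$. A zero of $D_\beta$ inside the circle contributes a factor $1-z_a/z$ to $1/X_>$. One outside contributes $1-z/z_a$ to $X_<$. For zeros of $D_\alpha$, these factors go into $X_>$ and $1/X_<$, respectively. By Eq. (S5), $W$ has a simple pole at each outgoing pair, and is regular and nonzero at each incoming pair. The reverse holds for $\widetilde W=1/(D_\alpha D_\beta W)$.

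With these factors removed, $\ell$ has a Hölder-continuous limit as $\epsilon\to0$, and so does $\Phi$. For $\theta=U=0$ one has $D_0=sA/E$, and we also remove the factor $s$, whose square factorizes explicitly. It produces at most inverse-square-root singularities of $W$ at $\pm K_0$, so $\sigma|W|^2$ is integrable.

*Currents.* As $|j|\to\infty$ only the poles of $\hat u$ survive, and they give pair waves. On the arc, $|\hat c_r|$ is independent of $r$, and the current toward $r\to\infty$ is $2\operatorname{Im}A\,|\hat u|^2dK/2\pi=\sigma|\hat u|^2dK/2\pi$. The state $\hat u=W$ therefore carries the outgoing current $\nu(dK)$.

By Eq. (6), this state has the source $\cos\varphi$ at $j=0$, and $u_0=\sin\varphi/\mu$. Current conservation gives

$$
\int\nu(dK)=-\frac{\sinh(2\operatorname{Im}\varphi)}{\mu}.
$$

Thus $\cos\varphi\neq0$ whenever a channel is open. In stationary scattering theory, the currents of $(E+i0-\hat H)^{-1}\Psi_0$, divided by $2\pi$, are the long-time probabilities per unit energy. This gives Eq. (8).

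The two fragments have momenta $K/2\pm q$, with $E=-4\cos(K/2)\cos q$. Their velocities have the sum $-E\tan(K/2)$ and the product $4[\cos^2q-\cos^2(K/2)]$. This gives the values of $\eta$ in the main text.

*Incident pair.* Consider

$$
\hat u=\mu\,W(K)\,M(K,K_b)\,\mathrm{Res}_{K_b}\widetilde W .
$$

We displace the pole at $z_b$ inside the circle for a pair incident from the right, and outside for one from the left. In the first case $X_<(z_b)=0$, and in the second $X_>(z_b)=0$. In both cases $D_\alpha\hat u\propto X_>M$ is analytic outside the circle, and $D_\beta\hat u\propto X_<M$ is analytic inside. Hence $\mathcal Du=f_0\delta_{j,0}$ for some $f_0$.

Since $\hat u$ is smooth near $z=\pm1$, Eq. (S4) still applies. It shows that $2f_0$ is the sum of the values of $D_\alpha\hat u$ at these two points. That sum is proportional to

$$
e^{-i\varphi}(\tan\varphi-i)+e^{i\varphi}(\tan\varphi+i)=0 .
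$$

So $u$ solves the homogeneous equation, and its only incoming part is the pole at $K_b$.

Near that pole, $m\simeq2\sin x_b/(K-K_b)$. Since $2\mu\sin x\,W\widetilde W=1/D_\alpha-1/D_\beta$, the residue of $\hat u$ has modulus $1/|D'(K_b)|$. The incident current is therefore $1/|D'(K_b)|$. Dividing the outgoing currents by it gives Eq. (7).

## SIV. The boson-pseudofermion interface

Take $\alpha=0$, $\beta=\pi$, $U=0$ and $8/3<E<2\sqrt2$. Negative energies follow from the map $\hat b_j\to(-1)^j\hat b_j$, which sends $\hat H(U)$ to $-\hat H(-U)$. Now $\sin x=\cos K$, $\mu=4/E$, and

$$
D_0=\frac{s(s+E)}{2E},\qquad D_\pi=-\frac{(s-s_1)(s-s_2)}{2E},\qquad s_{1,2}=\frac{E\pm\sqrt{9E^2-64}}2 .
$$

The pair momenta satisfy $8\cos K_a=E^2-8-s_a^2$, with $\pi/2<K_0<K_2<K_1<\pi$. The outgoing pairs are $K_1$ and $-K_2$. Since $\ell$ is even, $\Phi$ is odd and $\widetilde W(K)=W(-K)$.

Let $n_1$ and $n_2$ be the values of $\mu N_a$ for the two outgoing pairs. For the incident pair $-K_1$, Eq. (7) gives

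$$
R_{\rm same}=n_1^2\Big|\tan\varphi+\frac i{\sin K_1}\Big|^2,\qquad
R_{\rm other}=n_1n_2\Big|\tan\varphi+i\,\frac{\cos[(K_1+K_2)/2]}{\sin[(K_1-K_2)/2]}\Big|^2.\tag{S7}
$$

*Reduction to real integrals.* Put $s_3=E$ and $\chi=\sum_{a=1}^3\arctan(\sigma/s_a)$. On the arc, $\operatorname{Im}\ell=\pi/2-\chi$. On $(K_0,K_2)$ and $(K_1,\pi)$ it equals $\pi$, and on $(K_2,K_1)$ it vanishes. Equation (4) becomes

$$
2\operatorname{Re}\Phi(K)=-\frac1\pi\,\mathrm P\!\!\int_0^\pi\frac{\operatorname{Im}\ell(K')\,\sin K}{\cos K'-\cos K}\,dK' .
$$

Define

$$
B_a(K)=\left|\frac{\sin[(K+K_a)/2]}{\sin[(K-K_a)/2]}\right|,\qquad h(K)=\frac1\pi\,\mathrm P\!\!\int_0^{K_0}\frac{\chi(K')\sin K}{\cos K'-\cos K}\,dK' .
$$

The kernel integrates to $\log B_a$ over $(0,K_a)$. Hence $e^{2\operatorname{Re}\Phi}=e^hB_1B_0^{1/2}/B_2$.

At a zero of $D_\pi$ we have $D_0=2\mu|\cos K|$. Also, $\Phi(\pi/2)=i\varphi$. These facts give

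$$
n_1=|\tan K_1|\,\frac{B_0^{1/2}e^{h}}{B_2}\bigg|_{K_1},\quad
n_2=|\tan K_2|\,\frac{e^{-h}}{B_1B_0^{1/2}}\bigg|_{K_2},\quad
e^{-2\operatorname{Im}\varphi}=\frac{B_1B_0^{1/2}e^{h}}{B_2}\bigg|_{\pi/2}.\tag{S8}
$$

For the real part of $\varphi$, write

$$
\operatorname{Re}\ell=\frac12\log\left|\frac{(\cos K-\cos K_1)(\cos K-\cos K_2)}{(\cos K-\cos K_0)(\cos K+1)}\right|-\frac L2\,\mathbf 1_{|K|>K_0},\qquad L=\sum_{a=1}^3\log\left|\frac{s+s_a}{s-s_a}\right|.
$$

The cosine series of the logarithm shows that $\mathrm P\!\int_0^\pi\log|\cos K-\cos p|\,dK/\cos K=\pi^2/2$ for every $p\in(\pi/2,\pi]$. The first term therefore drops out of Eq. (4), leaving

$$
\operatorname{Re}\varphi=\frac1{4\pi}\int_{K_0}^\pi\frac{L\,dK}{|\cos K|}.\tag{S9}
$$

*Series.* Let $k'=E/4$ and $k=\sqrt{1-k'^2}$, with complete elliptic integrals $\mathsf K$ and $\mathsf K'$. Put $\tau=\pi\mathsf K'/2\mathsf K$. Parametrize the half-arc by

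$$
\sigma(t)=4kk'\,\mathrm{sd}(2\mathsf Kt/\pi,k),\qquad 0\le t\le\pi/2 .
$$

Define $y_a\in(0,\tau]$ by $\sigma(iy_a)=is_a$, so that $y_3=\tau$. Define $t_c\in(0,\pi/2)$ by $\sigma(t_c)=\sqrt{8-E^2}$, which corresponds to $K=\pi/2$. In this variable, the kernel of $h(K_b)$ for $b=1,2$ is

$$
\frac{\sin K_b\,|dK'|}{\cos K'-\cos K_b}=\frac{2\sigma(t)\sigma'(iy_b)}{\sigma(t)^2+s_b^2}\,dt .
$$

The function $\sigma$ changes sign under both $t\to t+\pi$ and $t\to t+2i\tau$. For any meromorphic $F$ with these antiperiods and no real poles, integrating around one cell gives

$$
F=\sum_{n\text{ odd}}F_ne^{-int},\qquad F_n=\frac{2i\sum\mathrm{Res}(Fe^{int})}{1+e^{-2n\tau}} .
$$

The $t$-derivative of $\arctan(\sigma/s_a)$ has residue $1/2i$ at both $iy_a$ and $i(2\tau-y_a)$. The kernel has residues $+1$ at $iy_b$ and $-1$ at $i(2\tau-y_b)$. From here on, sums run over odd $n>0$. We obtain

$$
\begin{aligned}
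\arctan\frac{\sigma}{s_a}&=2\sum_n\frac{\cosh n(\tau-y_a)}{n\cosh n\tau}\sin nt,\\
\frac{2\sigma\,\sigma'(iy_b)}{\sigma^2+s_b^2}&=4\sum_n\frac{\sinh n(\tau-y_b)}{\cosh n\tau}\sin nt .
\end{aligned}\tag{S10}
$$

Let $C_n=\sum_{a=1}^3\cosh n(\tau-y_a)/\cosh n\tau$. Parseval's identity gives

$$
h(K_b)=2\sum_n\frac{C_n\sinh n(\tau-y_b)}{n\cosh n\tau},\qquad h(\pi/2)=2\sum_n\frac{C_n\tanh n\tau\,\cos nt_c}{n}.\tag{S11}
$$

The second formula is the real part of the first, continued to $y_b\to it_c$.

Off the arc, the same parametrization holds for $s$ with $k\leftrightarrow k'$. Let $\kappa=\mathsf K/\mathsf K'$. Then $\tau$ becomes $\tilde\tau=\kappa\pi/2$, and $s=s_a$ at $t=\kappa y_a$. Continuing the first line of Eq. (S10) to imaginary $y_a$ and taking imaginary parts gives

$$
L=4\sum_n\frac{S_n\tanh n\tilde\tau}{n}\sin nt,\qquad S_n=\sum_{a=1}^3\sin(n\kappa y_a).
$$

The second line, with $\tau\to\tilde\tau$ and $y_b\to\kappa t_c$, expands $dK/|\cos K|$. Equation (S9) becomes

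$$
\operatorname{Re}\varphi=\sum_n\frac{S_n\tanh n\tilde\tau\;\sinh n(\tilde\tau-\kappa t_c)}{n\cosh n\tilde\tau}.\tag{S12}
$$

Equations (S7), (S8), (S11) and (S12) hold throughout the pair band.

*The slow wavefront.* At $E=10\sqrt6/9$ we have $s_1=4E/5$, $s_2=E/5$ and $k^2=29/54$. The momenta $K_0,K_1,K_2$ have cosines $-2/27$, $-2/3$ and $-1/9$. The elliptic parameters are

$$
\tau=1.51844,\qquad y_1=0.96561,\qquad y_2=0.22745,\qquad t_c=0.32091 .
$$

The series are summed below. For $n\ge7$ we replace each hyperbolic function by its leading exponential, which changes the totals by less than $10^{-4}$. These terms are then summed with $\sum_n\zeta^n/n=\operatorname{artanh}\zeta$.

| | $n=1$ | $n=3$ | $n=5$ | $n\ge7$ | total |
|---|---|---|---|---|---|
| $h(K_1)$ | 0.8357 | 0.0207 | 0.0011 | 0.0001 | 0.8576 |
| $h(K_2)$ | 2.4158 | 0.1966 | 0.0423 | 0.0175 | 2.6722 |
| $h(\pi/2)$ | 2.9641 | 0.2223 | −0.0045 | −0.0782 | 3.1037 |
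| $\operatorname{Re}\varphi$ | 1.2258 | −0.0255 | 0.0366 | 0.0192 | 1.2561 |

Equation (S8) now gives

$$
n_1=0.63009\,e^{h(K_1)}=1.485,\quad n_2=0.40747\,e^{-h(K_2)}=0.02816,\quad e^{-2\operatorname{Im}\varphi}=0.75759\,e^{h(\pi/2)}=16.88 .
$$

Hence $\tan\varphi=0.0768-1.0978\,i$. The two trigonometric ratios in Eq. (S7) equal $3/\sqrt5$ and $-3/\sqrt5$, so $R_{\rm same}=0.144$ and $R_{\rm other}=0.249$. There is no other pair channel, and current conservation gives Eq. (9).

## SV. Absence of lossless reflection and of trapping

We use a standard uniqueness property. Suppose a bounded sequence is supported on a half-line, and its Fourier transform vanishes on an open interval. Then the sequence is zero. Indeed, up to a power of $z$, the transform is the distributional boundary value of a function analytic on one side of the unit circle. Schwarz reflection continues this function across the interval, where it vanishes, so it vanishes identically.

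*Proof of Result 3.* Let $u$ be a bounded solution of $\mathcal Du=0$ with no breakup current. Then $\hat u=0$ on the arc.

The sequence $(A-V_\beta)u=(V-V_\beta)u$ is bounded and supported on a half-line. Its transform $D_\beta\hat u$ vanishes on the arc, so the sequence is zero. In the same way, $(A-V_\alpha)u=0$.

Subtracting the two equations gives $v_{j+1}=v_{j-1}$. Thus $u$ is a combination of the two plane waves with $\sin x=0$. At a regular energy neither is a zero of $D_\alpha$, so $u=0$. Hence no pair was incident. ∎

*Proof of Result 4.* Let $\psi$ be a normalizable eigenstate with $|E|<4$. On the arc, the last line of Eq. (S1) has no nonzero square-summable solution, so $\hat u=0$ there. Off the arc, $\hat c_r$ is the decaying solution of Sec. SI. Therefore $u=0$ implies $\hat c_r=0$ for all $r$.

First suppose $E\ne U$, and let $\theta$ be the constant phase on the half-line. The argument above gives $D_\theta\hat u=0$. The function $D_\theta$ is nonzero almost everywhere. On the arc its imaginary part is positive. Off the arc it is analytic, and it is not identically zero because $s$ is not a trigonometric polynomial. Hence $u=0$, and Eq. (S1) gives $\psi=0$.

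If $E=U$, the first line of Eq. (S1) makes $|u_j|$ constant, so $u=0$. The second line then makes $|d_j|$ constant, so $d=0$.

Finally, let $U=0$. Replace every Fock amplitude of a normalized state $\psi$ by its modulus to obtain $\bar\psi$. Then

$$
|\langle\psi|\hat H|\psi\rangle|\le-\langle\bar\psi|\hat H_{\theta=0}|\bar\psi\rangle<4 .
$$

The last inequality is strict because free bosons have no normalizable state at the band edge. So there is also no eigenvalue with $|E|\ge4$. ∎

## SVI. Pairs bound to a wall

*The bound-state condition.* At real $E$ outside both bulk spectra, $D_\alpha$ and $D_\beta$ are real and have no zeros. They have the same sign, since they agree where $\sin x=0$. So $\ell$ is analytic, and Eq. (5) stays bounded as $\operatorname{Im}E\to0$ unless $\cos\varphi=0$. The roots of $\cos\varphi$ are isolated, and at each of them Eq. (6) has a pole. They are therefore exactly the eigenvalues in this range.

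*Existence for opposite phases.* Let $\alpha=-\beta$ with $0<|\beta|<\pi$. The two sides have the same spectrum, by $K\to-K$. By the map $\hat b_j\to(-1)^j\hat b_j$, it suffices to treat a band whose top $E_*$ exceeds $4$.

This case includes all $U\ge2$. For $2\le U<4$, at $E=4$ we have

$$
D_\beta(-\beta)=2+2|\sin(\beta/2)|-\frac8{4-U}<0 .
$$

For $U\ge4$, $D_\beta(-\beta)\to-\infty$ as $E$ decreases to $U$. Since $D_\beta\to+\infty$ at large $E$, in both cases there is a pair with energy above $\max(4,U)$.

Now set $E=E_*$, so that $E>\max(4,U)$. Then $D_\beta\ge0$, with a zero $K_*$ at which $D_\beta'=0$. We have $\sin K_*\ne0$, because at $K=0$ or $\pi$ the derivative of $A$ vanishes while $\sin(K+\beta)\ne0$.

Compare the two sequences

$$
p_j=e^{iK_*j-\gamma|j|},\qquad u_j=e^{iK_*|j|-\gamma|j|}.
$$

Since $D_\beta=O((K-K_*)^2)$, we have $\langle p|A-V_\beta|p\rangle=O(\gamma)$ as $\gamma\to0$.

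For $j\ge0$ we have $u_j=p_j$. For $j\le0$, both $u_j$ and $e^{i\theta_j}$ are the complex conjugates of their uniform counterparts. Equation (S2) therefore gives $\langle u|V|u\rangle=\langle p|V_\beta|p\rangle$.

The Fourier coefficients $A_n$ are real and even, so only terms connecting $j>0$ to $j<0$ differ between the two forms:

$$
\langle u|\mathcal D|u\rangle=O(\gamma)+4\sum_{j,n\ge1}A_{j+n}\operatorname{Im}p_j\operatorname{Im}p_n .
$$

As a function of $\rho=e^{iK}$, $s^2=E^2-8-4(\rho+1/\rho)$. Inside the unit circle, $s$ has a cut along $(0,\rho_0)$, where $\rho_0<1$ is a zero of $s^2$. Collapsing the Fourier integral onto this cut gives

$$
A_n=-\frac1{2\pi}\int_0^{\rho_0}\rho^{n-1}|s(\rho)|\,d\rho\qquad(n\ge1).
$$

Summing the geometric series, we find

$$
\lim_{\gamma\to0}\langle u|\mathcal D|u\rangle=-\frac2\pi\int_0^{\rho_0}\frac{d\rho}{\rho}\,|s(\rho)|\left(\frac{\rho\sin K_*}{1-2\rho\cos K_*+\rho^2}\right)^2<0 .
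$$

Complete $u$ to a normalizable two-particle state $\psi$ using the first and last lines of Eq. (S1). For small $\gamma$,

$$
\langle\psi|E_*-\hat H|\psi\rangle=\langle u|\mathcal D|u\rangle<0 .
$$

Thus $\hat H$ has spectrum above $E_*$. By the first paragraph of this section, that spectrum consists of isolated eigenvalues. This proves Result 5. ∎
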